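\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Non-Abelian Toda lattice and analogs of\\ Painlev\'e VI equation and Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-Abelian two-dimensional Toda lattice is known to reduce to analogs of the Painlev\'e III equation. We show that it also reduces to an analog of the Painlev\'e VI equation with all four parameters, and to analogs of the Garnier systems in any number of variables. The reduced systems are polynomial and contain an arbitrary non-Abelian constant. They have isomonodromic Lax pairs, the lattice shift is their B\"acklund transformation, and all their matrix solutions are meromorphic away from the fixed singularities. The Painlev\'e III system of Adler and Kolesnikov and the Hamiltonian Painlev\'e I--V systems with a non-Abelian constant listed by Bobrova and Sokolov are limits of the new Painlev\'e VI system.
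\end{abstract}

\section{Introduction}

We study the non-Abelian Toda lattice \cite{Mikhailov} in the form
\begin{equation}\label{TL}
 f_{n,y}=p_n-p_{n+1},\qquad p_{n,x}=f_np_n-p_nf_{n-1}.
\end{equation}
For invertible $p_n$, the second equation is solved by $p_n=-g_ng_{n-1}^{-1}$, $f_n=g_{n,x}g_n^{-1}$. The fields take values in a complex unital Banach algebra ${\cal A}$, the main example being ${\rm Mat}_m(\mathbb C)$. Functions are local and holomorphic, and numbers stand for multiples of the unit.

Adler and Kolesnikov \cite{AK} proved that (\ref{TL}) is consistent with the constraint
\begin{equation}\label{AKc}
 f_{n-1}+f_n=\mu_np_n^{-1},\qquad \mu_n=\varepsilon n+\mu_0,
\end{equation}
and derived from it analogs of P$_3$ that contain an arbitrary element of ${\cal A}$. Our purpose is to reach the top of the Painlev\'e list without losing this element. The main result is a reduction of (\ref{TL}) to the system
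\begin{equation}\label{P6}
\begin{aligned}
 z(z-1)u'&=(u-z)\bigl((uv+vu)(u-1)-\kappa_1u+\kappa_2\bigr)-(z-1)ua,\\
 z(z-1)v'&=-v(u-z)(uv+vu-v-\kappa_1)\\
   &\quad-\bigl(uv(u-1)-\kappa_1u+\kappa_2\bigr)v+\kappa_3+(z-1)av,
\end{aligned}
\end{equation}
where $\kappa_1,\kappa_2,\kappa_3\in\mathbb C$ and $a\in{\cal A}$ are arbitrary. For ${\cal A}=\mathbb C$ this is the general P$_6$ equation.

Section \ref{s:constraint} introduces a family of constraints that contains (\ref{AKc}) as a degenerate member, and Section \ref{s:pde} describes the corresponding two-dimensional systems. In Section \ref{s:garnier} we construct isomonodromic solutions of the constrained lattice. They are governed by polynomial analogs of the Garnier systems in $N$ variables, for which we prove the Painlev\'e property in the matrix case. Section \ref{s:P6} treats the case $N=1$, which is (\ref{P6}), and its limits.

Painlev\'e systems with an arbitrary non-Abelian constant were found for P$_1$, P$_2$ and P$_4$ in \cite{BalS,RR,BS4}. After \cite{AK}, Bobrova and Sokolov \cite{BSH} extended the Hamiltonian part of this list to P$_3$ and P$_5$. Their method replaces an inessential scalar parameter by an element of ${\cal A}$, and P$_6$ has no such parameter. The matrix P$_6$ system of Kawakami \cite{Kawakami} and the P$_6$ systems classified in \cite{BSH,BSO,BSC} have scalar coefficients. To our knowledge, (\ref{P6}) is the first analog of P$_6$ with an arbitrary non-Abelian constant. It supplies the missing top of the degeneration scheme of \cite[Appendix B]{BSH} and connects that scheme with the systems of \cite{AK}.

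Our tools are classical. The linear problem is a block Schlesinger system in a special gauge, and the shift in $n$ is a Schlesinger transformation \cite{JM}. The idea of lowering the order by a partial first integral is taken from \cite{AK}. In the scalar case, Toda equations for P$_6$ and for the Garnier systems are due to Okamoto \cite{Okamoto} and Tsuda \cite{Tsuda}. For B\"acklund transformations of previously known non-Abelian Painlev\'e systems, see \cite{BGS,Bobrova}.

\section{A constraint for the Toda lattice}\label{s:constraint}

Let the rows $\phi_n$ and the columns $\chi_n$, each with $k$ components in ${\cal A}$, solve the linear problem of (\ref{TL}) and its adjoint:
\begin{equation}\label{lin}
\begin{aligned}
 \phi_{n,x}&=\phi_{n+1}+f_n\phi_n, & \phi_{n,y}&=p_n\phi_{n-1},\\
 \chi_{n,x}&=-\chi_{n-1}-\chi_nf_n,\qquad & \chi_{n,y}&=-\chi_{n+1}p_{n+1}.
\end{aligned}
\end{equation}

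\begin{theorem}\label{th:constraint}
Let $X(x)$ and $Y(y)$ be scalar functions and let all $p_n$ be invertible. If the constraint
\begin{equation}\label{con}
 \phi_n\chi_n=\Delta,\qquad \Delta:=X(x)-Y(y),
\end{equation}
holds for two consecutive values of $n$, then it holds for all $n$. In this case $\phi_n\chi_{n-1}=\alpha(x)+nX'(x)$ for some ${\cal A}$-valued function $\alpha$.
\end{theorem}

\begin{proof}
Put $c_n=\phi_n\chi_n$ and $\alpha_n=\phi_n\chi_{n-1}$. Equations (\ref{lin}) give
\[
 c_{n,x}=\alpha_{n+1}-\alpha_n+[f_n,c_n],\qquad \alpha_{n,y}=p_nc_{n-1}-c_np_n.
\]
Suppose that $c_{n-1}=c_n=\Delta$. Then $\alpha_{n,y}=0$ and $\alpha_{n\pm1}=\alpha_n\pm X'$. Hence $\alpha_{n\pm1,y}=0$, and the second identity gives $c_{n+1}=c_{n-2}=\Delta$. Both assertions follow by induction.
\end{proof}

\begin{proposition}
Every solution of (\ref{TL}), (\ref{AKc}) satisfies a constraint (\ref{con}) with $k=2$ and $X=\alpha=0$.
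\end{proposition}

\begin{proof}
Let $\ell=\varepsilon y+\ell_0\ne0$ with a constant $\ell_0$. By \cite[Section 2]{AK}, the equations
\begin{gather*}
 \Phi_{n,x}=\begin{pmatrix}f_n&1\\ \ell&-f_n\end{pmatrix}\Phi_n,\qquad
 \Phi_{n,y}=\begin{pmatrix}\mu_n/\ell&p_n/\ell\\ p_{n+1}&0\end{pmatrix}\Phi_n,\\
 \Phi_{n+1}=\begin{pmatrix}0&1\\ \ell&-f_n-f_{n+1}\end{pmatrix}\Phi_n
\end{gather*}
are compatible. Take an invertible solution, and denote the standard basis columns by $e_1,e_2$. Put $\phi_n=e_1^t\Phi_n$ and $\chi_n=\ell^{-1}\Phi_n^{-1}e_1$. The third equation gives $\phi_{n+1}=e_2^t\Phi_n$ and $\chi_{n-1}=\Phi_n^{-1}e_2$, after which the first two give (\ref{lin}). Finally, $\phi_n\chi_n=1/\ell$ and $\phi_n\chi_{n-1}=0$.
\end{proof}

Relation (\ref{con}) is a non-autonomous, non-Abelian constraint of the squared eigenfunction type introduced in \cite{KSS}. To go beyond P$_3$ we shall take both $X$ and $Y$ non-constant.

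\section{Hyperbolic systems}\label{s:pde}

Assume that $\Delta\ne0$ and put
\[
 \phi=\phi_0,\quad \chi=\chi_{-1},\quad \bar\phi=g_{-1}^{-1}\phi_{-1},\quad \bar\chi=\chi_0g_0.
\]
The next statement shows that (\ref{con}) is consistent with the lattice.

\begin{proposition}
Under the constraint (\ref{con}), these variables satisfy the closed system
\begin{equation}\label{pde}
 \Delta\phi_y=-(\phi\bar\chi)\bar\phi,\quad \Delta\chi_y=\bar\chi(\bar\phi\chi),\quad
 \Delta\bar\phi_x=(\bar\phi\chi)\phi,\quad \Delta\bar\chi_x=-\chi(\phi\bar\chi).
\end{equation}
Conversely, a solution of (\ref{pde}) with invertible $\phi\bar\chi$ and $\bar\phi\chi$ extends to a solution of (\ref{TL}), (\ref{lin}), (\ref{con}) for as long as the resulting $p_n$ are invertible.
\end{proposition}

\begin{proof}
For $n=0,-1$, the constraint says that $g_0=\phi\bar\chi/\Delta$ and $g_{-1}^{-1}=\bar\phi\chi/\Delta$. With these values, (\ref{pde}) coincides with the equations (\ref{lin}) for $\phi_{0,y}$, $\chi_{-1,y}$, $\phi_{-1,x}$ and $\chi_{0,x}$. Given these four equations, define
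\[
 p_1=p_0-f_{0,y},\quad g_1=-p_1g_0,\quad \phi_1=\phi_{0,x}-f_0\phi_0,\quad \chi_1=-\chi_{0,y}p_1^{-1}.
\]
Cross-differentiation of $\phi_0$ and $\chi_0$ gives $\phi_{1,y}=p_1\phi_0$ and $(\chi_1p_1)_x=-\chi_0p_1-\chi_1p_1f_0$. Thus the same four equations hold one site to the right. The step to the left is made in the same way, with
\[
 p_{-1}=p_0+f_{-1,y},\quad \phi_{-2}=p_{-1}^{-1}\phi_{-1,y},\quad \chi_{-2}=-\chi_{-1,x}-\chi_{-1}f_{-1}.
\]
The constraint propagates by Theorem \ref{th:constraint}.
\end{proof}

By (\ref{pde}), the matrices $S=\chi\phi$ and $\bar S=\bar\chi\bar\phi$ satisfy $\Delta S_y=\Delta\bar S_x=[\bar S,S]$. This is the zero curvature condition for
\[
 \Psi_x=\frac{S}{\lambda-X}\Psi,\qquad \Psi_y=\frac{\bar S}{\lambda-Y}\Psi.
\]
For constant $\Delta$ it is the chiral field equation, and for $\Delta=x-y$ it is an equation of Ernst type. In the scalar case, Laplace sequences of Ernst-type equations were studied in \cite{Schief}, and a related equation was reduced to P$_6$ in \cite{NHJ}.

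\section{Isomonodromic reduction and non-Abelian Garnier systems}\label{s:garnier}

\subsection{Lax pair and partial first integral}

Fix $N\ge1$ and $a\in{\cal A}$, and put $M=N+1$. Let $t_1,\dots,t_M$ be distinct nonzero scalar variables and $D_i=t_i\partial_{t_i}$. For $2\times2$ matrices $A_1,\dots,A_M$ over ${\cal A}$, define
\[
 J=\diag(a,0),\qquad B_i(\lambda)=\frac{\diag(t_i,\lambda)}{t_i-\lambda}A_i,\qquad L(\lambda)=J-\sum_iB_i(\lambda).
\]
The rational function $B_i$ is determined by the following properties:
\begin{itemize}
\item[$(*)$] its only pole is a simple pole at $t_i$ with residue $-t_iA_i$, its first row vanishes at $\lambda=\infty$, and its second row vanishes at $\lambda=0$.
\end{itemize}
We consider the system
\begin{equation}\label{S}
 D_iA_j=[B_i(t_j),A_j]\quad(i\ne j),\qquad \sum_iD_iA_j=[J,A_j],
\end{equation}
and use the notation
\[
 \sum_jt_j^{\,l}A_j=\begin{pmatrix}W_l&E_l\\ F_l&K_l\end{pmatrix},\qquad l=0,\pm1.
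\]

\begin{proposition}\label{pr:lax}
The system (\ref{S}) is the compatibility condition of
\begin{equation}\label{Lax}
 \lambda\Psi_\lambda=L\Psi,\qquad D_i\Psi=B_i\Psi.
\end{equation}
Its flows commute and preserve the submanifold $K_0=\kappa$ for every $\kappa\in\mathbb C$.
\end{proposition}

\begin{proof}
The first equation (\ref{Lax}) can be replaced by $(\lambda\partial_\lambda+\sum D_i)\Psi=J\Psi$. Its compatibility with the others is the second equation (\ref{S}). The remaining conditions are
\begin{equation}\label{zc}
 Z_{ij}:=D_iB_j-D_jB_i-[B_i,B_j]=0.
\end{equation}
The residues of $Z_{ij}$ at $t_i$ and $t_j$ vanish exactly when the first equations (\ref{S}) hold. Then $Z_{ij}$ does not depend on $\lambda$. Its first row vanishes at $\infty$ and its second row at $0$, so $Z_{ij}=0$.

Now regard the $D_i$ as vector fields defined by (\ref{S}). For $j\ne i,l$ we have $[D_i,D_l]A_j=[Z_{il}(t_j),A_j]=0$. The field $\sum D_l$ generates the transformations $t_j\mapsto e^\tau t_j$, $A_j\mapsto e^{\tau J}A_je^{-\tau J}$, which preserve each $D_i$. Therefore also $[D_i,D_j]A_j=-\sum_{l\ne j}[D_i,D_l]A_j=0$ for $i\ne j$.

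Finally, (\ref{zc}) at $\lambda=\infty$ gives $D_iA_j^{22}-D_jA_i^{22}=[A_j^{22},A_i^{22}]$. Since $\sum_jD_jA_i^{22}=0$, summation over $j$ yields $D_iK_0=[K_0,A_i^{22}]$.
\end{proof}

From now on we assume that $K_0=\kappa$. Then
\begin{equation}\label{L0}
 L(0)=\begin{pmatrix}a-W_0&-E_0\\0&0\end{pmatrix},\qquad
 L(\infty)=\begin{pmatrix}a&0\\F_0&\kappa\end{pmatrix}.
\end{equation}

\subsection{Polynomial form}

Fix $\theta_1,\dots,\theta_M\in\mathbb C$. We define polynomials in $u_1,v_1,\dots,u_M,v_M$ by the following formulas, where $i\ne j$:
\begin{gather*}
 \gamma_{ij}=\theta_i+v_i(u_j-u_i),\qquad Q_{ij}=\frac{(t_ju_i-t_iu_j)\gamma_{ij}}{t_i-t_j},\\
 R_{ij}=\frac{t_i\gamma_{ij}v_j-\bigl(t_i\theta_j+v_j(t_ju_i-t_iu_j)\bigr)v_i}{t_i-t_j},\\
 Q_{jj}=-u_ja-\sum_{i\ne j}Q_{ij},\qquad R_{jj}=av_j-\sum_{i\ne j}R_{ij}.
\end{gather*}

\begin{theorem}\label{th:garnier}
Put $t_M=1$, $u_M=1$ and $v_M=\kappa-\sum_{j\le N}u_jv_j$. Then the polynomial system
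\begin{equation}\label{G}
 D_iu_j=Q_{ij}-Q_{iM}u_j,\qquad D_iv_j=R_{ij}+v_jQ_{iM},\qquad i,j=1,\dots,N,
\end{equation}
is compatible. Its solutions are $u_j=q_M^{-1}q_j$, $v_j=r_jq_M$, restricted to $t_M=1$, where
\begin{equation}\label{qr}
 D_iq_j=Q_{ij}(q,r),\qquad D_ir_j=R_{ij}(q,r),\qquad i,j=1,\dots,M,
\end{equation}
and $\sum q_jr_j=\kappa$. Equations (\ref{qr}) imply (\ref{S}) for the matrices
\begin{equation}\label{rank1}
 A_j=\xi_j\eta_j,\qquad \xi_j=\begin{pmatrix}1\\q_j\end{pmatrix},\qquad \eta_j=(\theta_j-r_jq_j,\ r_j).
\end{equation}
\end{theorem}

\begin{proof}
Let $(D,H)$ be either $(D_i,B_i(t_j))$ with $i\ne j$, or $(\sum D_i,J)$. Consider the equations
\begin{equation}\label{xieta}
 D\xi_j=H\xi_j-\xi_jc,\qquad D\eta_j=c\eta_j-\eta_jH,\qquad c=e_1^tH\xi_j.
\end{equation}
They imply $DA_j=[H,A_j]$. We have
\[
 B_i(t_j)=\frac1{t_i-t_j}\begin{pmatrix}t_i\\t_jq_i\end{pmatrix}\eta_i,\qquad \eta_i\xi_j=\gamma_{ij}(q,r),
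\]
so the second components of (\ref{xieta}) are exactly (\ref{qr}). The first component of the equation for $\xi_j$ is trivial. That of the equation for $\eta_j$ follows from the others, because $\eta_j\xi_j=\theta_j$ is a scalar constant. Thus (\ref{qr}) implies (\ref{S}).

If a derivation $\delta$ annihilates $A_j$, then $\delta\eta_j=0$ and $(\delta q_j)\eta_j=0$, whence $\delta r_j=0$ and $\theta_j\delta q_j=0$. Take $\delta=[D_i,D_l]$. Proposition \ref{pr:lax} shows that the flows (\ref{qr}) commute when all $\theta_j\ne0$. The commutators are polynomial in the $\theta_j$, so they always vanish.

The condition $K_0=\kappa$ reads $\sum q_jr_j=\kappa$. Since $\kappa$ is scalar, this is equivalent to $\sum u_jv_j=\kappa$. Also $Q_{ij}(q,r)=q_MQ_{ij}(u,v)$ and $R_{ij}(q,r)=R_{ij}(u,v)q_M^{-1}$, which gives (\ref{G}). All initial data for (\ref{G}) are attained by taking $q_j=u_j$, $r_j=v_j$ at the initial point.
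\end{proof}

For ${\cal A}=\mathbb C$, the first equation (\ref{Lax}) is a $2\times2$ Fuchsian system with $N+3$ singular points and arbitrary exponent differences. Its isomonodromic deformations form the Garnier system, which explains our name for (\ref{G}).

\subsection{B\"acklund transformation}

Let $\Lambda(\lambda)=\diag(\lambda,1)$ and $\tilde a=a+1$. The statements of this and the next subsection hold wherever the inverses involved exist.

\begin{proposition}\label{pr:BT}
The transformation
\begin{equation}\label{BT}
 \tilde A_j=T\Lambda(t_j)A_j\Lambda(t_j)^{-1}T^{-1},\qquad
 T=\begin{pmatrix}\tilde a-\kappa&E_1\\ F_{-1}(\tilde a-W_0)^{-1}&1\end{pmatrix},
\end{equation}
takes solutions of (\ref{S}) with $K_0=\kappa$ to solutions with the constant $\tilde a$ and the same $\kappa$. It acts on (\ref{Lax}) by $\tilde\Psi=T\Lambda\Psi$. It is inverted by means of the formula
\begin{equation}\label{Tinv}
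 T=\begin{pmatrix}\tilde a-\kappa&(\tilde a-\tilde W_0)^{-1}\tilde E_0\\ \tilde F_0&1\end{pmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
1) Put $\hat A_j=\Lambda(t_j)A_j\Lambda(t_j)^{-1}$ and $\tilde J=\diag(\tilde a,0)$. The function $\Lambda\Psi$ satisfies (\ref{Lax}) with the matrices
\[
 \hat B_i=\hat A_i\frac{\diag(t_i,\lambda)}{t_i-\lambda},\qquad \hat L=\tilde J-\sum_i\hat B_i.
\]
Note that $\hat B_i(\infty)e_1=0$ and $\hat B_i(0)e_2=0$. Let $\rho_1,\rho_2$ be the rows of $T$ and let $\zeta=(\tilde a-W_0,\,-F_{-1})^t$. Then
\[
 \hat L(\infty)=\kappa+e_1\rho_1,\qquad \hat L(0)=\zeta e_1^t,\qquad \rho_2\zeta=0.
\]

2) At $\lambda=0$ and $\lambda=\infty$ the compatibility condition becomes $D_i\hat L=[\hat B_i,\hat L]$. At $\infty$ it gives $D_i\rho_1+\rho_1\hat B_i(\infty)=0$. Differentiating $\rho_2\hat L(0)=0$, we obtain $(D_i\rho_2+\rho_2\hat B_i(0))\zeta=0$. The second entry of the row in brackets is zero and the first entry of $\zeta$ is invertible, so the whole row is zero. Hence $\tilde B_i=(D_iT+T\hat B_i)T^{-1}$ has the properties $(*)$ with $\tilde A_i$ in place of $A_i$.

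3) For $\tilde L=T\hat LT^{-1}$ we have
\begin{equation}\label{Lt}
 \tilde L(\infty)=\kappa+Te_1e_1^t,\qquad \tilde L(0)T=T\zeta e_1^t=(\rho_1\zeta)\,e_1e_1^t.
\end{equation}
The sum $\tilde L+\sum\tilde B_i$ has no poles. Its first row at $\infty$ is $(\tilde a,0)$ and its second row at $0$ is zero, so it equals $\tilde J$. By Proposition \ref{pr:lax}, the $\tilde A_j$ solve (\ref{S}) with the constant $\tilde a$. The entries of (\ref{Lt}) give $\tilde K_0=\kappa$ and, in view of (\ref{L0}), formula (\ref{Tinv}).

4) Conversely, start from a solution $\tilde A_j$ with $\tilde K_0=\kappa$. Define $T$ by (\ref{Tinv}) and $A_j$ by the first equation (\ref{BT}). The function $T^{-1}\tilde LT$ has zero second column at $0$ and equals $\kappa+e_1e_1^tT$ at $\infty$. It has the same poles and residues as the function $\hat L$ built from the $A_j$, the same second column at $0$ and the same first column at $\infty$. Hence the two coincide. It follows that $K_0=\kappa$, that $e_1^tT=(\tilde a-\kappa,E_1)$ and that $e_2^tT\zeta=0$. So the two maps are mutually inverse at each point, and the $A_j$ solve (\ref{S}) by uniqueness for the Cauchy problem.
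\end{proof}

The transformation preserves the form (\ref{rank1}) and the numbers $\theta_j$, with
\begin{equation}\label{BTq}
 \tilde q_j=\bigl(q_j+t_jF_{-1}(\tilde a-W_0)^{-1}\bigr)\bigl(t_j(\tilde a-\kappa)+E_1q_j\bigr)^{-1},\qquad
 \tilde r_j=\tilde A_j^{12}.
\end{equation}
These variables satisfy (\ref{qr}) with the constant $\tilde a$. Indeed, for $\theta_j\ne0$ the derivatives of $\tilde A_j$ determine those of $\tilde q_j,\tilde r_j$, and the general case follows by continuity. The map (\ref{BTq}) commutes with $(q_j,r_j)\mapsto(gq_j,r_jg^{-1})$. It therefore defines a birational B\"acklund transformation of (\ref{G}): substitute $u_j,v_j$ for $q_j,r_j$ and put $\tilde u_j=\tilde q_M^{-1}\tilde q_j$, $\tilde v_j=\tilde r_j\tilde q_M$.

All forward and backward iterates are defined at $\theta_j=\kappa=0$, $v_j=0$, $a=1/2$. In a matrix algebra they are therefore defined for generic parameters and initial data.

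\subsection{Solutions of the Toda lattice}

Consider a chain of solutions $A_j^{(n)}$ related by (\ref{BT}), with constants $a_n=a+n$. Choose distinct $s_1,\dots,s_N\in\mathbb C$ and put
\begin{equation}\label{txy}
 t_j=\frac{y-s_j}{x-s_j}\quad(j\le N),\qquad t_M=1,\qquad \omega=x-y,\qquad \omega^a=\exp(a\log\omega).
\end{equation}

\begin{theorem}\label{th:toda}
Let $P_n=(a_n-W_0^{(n)})(a_n-\kappa)-E_0^{(n)}F_0^{(n)}$. Then the functions
\begin{equation}\label{fp}
 f_n=\omega^{-1-a}\bigl(W_1^{(n)}-2a_n+\kappa-1\bigr)\omega^a,\qquad p_n=\omega^{-2-a}P_n\,\omega^a
\end{equation}
satisfy the Toda lattice (\ref{TL}). For every $s\in\mathbb C$ different from the $s_j$, they satisfy a constraint (\ref{con}) with $k=2$, $X=(s-x)^{-1}$ and $Y=(s-y)^{-1}$.
\end{theorem}

\begin{proof}
Take invertible solutions $\Psi_n$ of (\ref{Lax}) with $\Psi_{n+1}=T_n\Lambda\Psi_n$. We omit the superscript $(n)$. The operators ${\cal L}_l=\lambda^{l+1}\partial_\lambda+\sum t_i^{\,l}D_i$ act by ${\cal L}_l\Psi_n=H_l\Psi_n$, where $H_l=\lambda^lJ+\sum(t_i^{\,l}-\lambda^l)B_i$. Explicitly, $H_0=\diag(a_n,0)$ and
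\[
 H_1=\begin{pmatrix}\lambda a_n+W_1&E_1\\ \lambda F_0&\lambda\kappa\end{pmatrix},\qquad
 H_{-1}=\begin{pmatrix}(a_n-W_0)/\lambda&-E_0/\lambda\\ -F_{-1}&-K_{-1}\end{pmatrix}.
\]
From (\ref{L0}) and (\ref{Lt}) we have
\[
 T_{n-1}e_1=(a_n-\kappa,\,F_0)^t,\qquad L_n(0)T_{n-1}=P_ne_1e_1^t,\qquad T_n\zeta_n=e_1P_{n+1}.
\]
The first rows and columns of $H_{\pm1}$ can be written as
\begin{align*}
 e_1^tH_1&=e_1^tT_n\Lambda+(W_1+(\kappa-1)\lambda)e_1^t, & e_1^tH_{-1}&=\lambda^{-1}e_1^tL_n(0),\\
 H_1e_1&=T_{n-1}\Lambda e_1+e_1(W_1+\kappa\lambda), & H_{-1}e_1&=\Lambda^{-1}\zeta_n-\lambda^{-1}e_1.
\end{align*}
Hence $\psi_n=e_1^t\Psi_n$ and $\pi_n=\Psi_n^{-1}e_1$ satisfy ${\cal L}_0\psi_n=a_n\psi_n$, ${\cal L}_0\pi_n=-\pi_na_n$ and
\begin{equation}\label{sl2}
\begin{aligned}
 {\cal L}_1\psi_n&=\psi_{n+1}+(W_1+(\kappa-1)\lambda)\psi_n,\quad & {\cal L}_{-1}\psi_n&=P_n\psi_{n-1},\\
 {\cal L}_1\pi_n&=-\pi_{n-1}-\pi_n(W_1+\kappa\lambda), & {\cal L}_{-1}\pi_n&=-\pi_{n+1}P_{n+1}+\lambda^{-1}\pi_n.
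\end{aligned}
\end{equation}
Now substitute (\ref{txy}) and $\lambda=(y-s)/(x-s)$. Then
\[
 \omega\partial_x={\cal L}_1-{\cal L}_0,\quad \omega\partial_y={\cal L}_{-1}-{\cal L}_0,\quad
 \frac{\omega}{x-s}=1-\lambda,\quad \frac{\omega}{y-s}=\lambda^{-1}-1.
\]
Equations (\ref{sl2}) turn into (\ref{lin}), with the coefficients (\ref{fp}), for
\[
 \phi_n=(x-s)^{\kappa-1}\omega^{-a_n}\psi_n,\qquad \chi_n=(x-s)^{-\kappa}(y-s)^{-1}\pi_n\,\omega^{a_n+1}.
\]
Since $\psi_n\pi_n=1$, we have $\phi_n\chi_n=(s-x)^{-1}-(s-y)^{-1}$.

It remains to deduce (\ref{TL}). Cross-differentiation gives $b_1\phi_n+b_2\phi_{n-1}=0$, where $b_1=f_{n,y}-p_n+p_{n+1}$ and $b_2=f_np_n-p_nf_{n-1}-p_{n,x}$. Multiplying by $(\Lambda\Psi_{n-1})^{-1}$ on the right, we obtain
\[
 b_1\omega^{-a_n}e_1^tT_{n-1}+\lambda^{-1}b_2\omega^{-a_{n-1}}e_1^t=0.
\]
Only $\lambda$ depends on $s$ here, so both terms vanish. As $T_{n-1}$ is invertible, $b_1=b_2=0$.
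\end{proof}

For the matrices (\ref{rank1}), the expressions $W_l$ and $E_0F_0$ do not change when $q_j,r_j$ are replaced by $u_j,v_j$. Thus (\ref{fp}) is a reduction of the Toda lattice to the system (\ref{G}), and the shift in $n$ is the transformation (\ref{BTq}).

\subsection{Painlev\'e property}

We use the following theorem of Malgrange \cite{Malgrange}; see also \cite[Theorem 4.4]{Milanov}. For complex matrices of any size and arbitrary initial data, the solution of the Schlesinger system
\begin{equation}\label{Sch}
 dC_j=[\Omega_j,C_j],\qquad \Omega_j=\sum_{i\ne j}C_i\,d\log(t_i-t_j),\qquad i,j=0,\dots,M,
\end{equation}
extends meromorphically to the universal cover of $\{t_i\ne t_j\}$. The same then holds on a slice through the initial point on which some of the $t_i$ are fixed.

\begin{theorem}\label{th:mero}
Let ${\cal A}={\rm Mat}_m(\mathbb C)$. For all values of $a$, $\kappa$ and $\theta_j$, every local solution of (\ref{G}) extends meromorphically to the universal cover of $\{t\in\mathbb C^N:\ t_j\ne0,1,\ t_i\ne t_j\}$.
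\end{theorem}

\begin{proof}
1) Lift the solution to a solution of (\ref{qr}) near the initial point $t^0$. By (\ref{zc}), there is a matrix $G$ with $D_iG=B_i(\infty)G$ and $G(t^0)=1$. Its first block row is $(1,0)$. Put $t_0=0$, $C_0=G^{-1}L(0)G$ and $C_j=G^{-1}A_jG$. Since $B_i-B_i(\infty)=t_iA_i/(t_i-\lambda)$, the function $\Phi=G^{-1}\Psi$ satisfies
\[
 \Phi_\lambda=\sum_{j=0}^M\frac{C_j}{\lambda-t_j}\Phi,\qquad \Phi_{t_i}=-\frac{C_i}{\lambda-t_i}\Phi.
\]
Thus the $C_j$ solve (\ref{Sch}) and are meromorphic.

2) Put $\xi_0=e_1$ and write $G^{-1}\xi_j=\left(\begin{smallmatrix}1\\ \sigma_j\end{smallmatrix}\right)$ for $j=0,\dots,M$. Let $\Xi_j\subset\mathbb C^{2m}$ be the column span of this matrix. It contains the image of $C_j$. Modulo $\Xi_j$ we have
\[
 D_i(G^{-1}\xi_j)\equiv\frac{t_iC_i}{t_i-t_j}G^{-1}\xi_j\quad(i\ne j),\qquad
 \sum_iD_i(G^{-1}\xi_j)\equiv\sum_{i=0}^MC_iG^{-1}\xi_j.
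\]
For $j\ge1$ this follows from (\ref{xieta}) and $G^{-1}L(\infty)G=\sum_{i=0}^MC_i$. For $j=0$ it follows because $B_i(0)$ and $J$ have zero second row. Hence $\Xi_j$ is horizontal for the connection $d-\Omega_j$.

3) We show that $\sigma_j$ is meromorphic, even if the rank of $C_j$ is less than $m$. Fix $j$ and solve (\ref{Sch}) in matrices of size $3m$ with the initial data
\[
 {\cal C}_j(t^0)=\begin{pmatrix}C_j(t^0)&\xi_j(t^0)\\0&0\end{pmatrix},\qquad
 {\cal C}_i(t^0)=\begin{pmatrix}C_i(t^0)&0\\0&0\end{pmatrix}\quad(i\ne j).
\]
The last $m$ rows of all ${\cal C}_i$ remain zero, and by uniqueness the upper left blocks are the $C_i$. Equation (\ref{Sch}) shows that the image of ${\cal C}_j$ is horizontal for the enlarged connection, which restricts to $d-\Omega_j$ on $\mathbb C^{2m}\oplus0$. This image equals $\Xi_j$ at $t^0$, and hence near $t^0$. In terms of $m\times m$ blocks, therefore, $\sigma_j={\cal C}_j^{23}({\cal C}_j^{13})^{-1}$, where ${\cal C}_j^{13}(t^0)=1$. This function is meromorphic by Malgrange's theorem.

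4) Write $G^{-1}=\left(\begin{smallmatrix}1&0\\ \sigma_0&g\end{smallmatrix}\right)$. Then $\sigma_j-\sigma_0=gq_j$ and $C_j^{12}=r_jg^{-1}$. Consequently
\[
 u_j=(\sigma_M-\sigma_0)^{-1}(\sigma_j-\sigma_0),\qquad v_j=C_j^{12}(\sigma_M-\sigma_0).
\]
These functions are meromorphic, because $\sigma_M-\sigma_0$ is invertible at $t^0$.
\end{proof}

\section{The case $N=1$: a non-Abelian analog of P$_6$}\label{s:P6}

\subsection{The system and its Lax pair}

Put $t_1=z$, $u_1=u$, $v_1=v$ and
\[
 \kappa_1=\theta_1+\kappa,\quad \kappa_2=\kappa-\theta_2,\quad \kappa_3=-\theta_1\kappa,\qquad
 w_1=\theta_1-vu,\quad w_2=uv-\kappa_2.
\]
Every triple $\kappa_1,\kappa_2,\kappa_3$ arises in this way. The sums that enter (\ref{BT}) and (\ref{fp}) become
\[
 W_l=z^lw_1+w_2,\qquad E_l=z^lv+\kappa-uv,\qquad F_l=z^luw_1+w_2.
\]

\begin{theorem}\label{th:P6}
Formulas (\ref{fp}) with $z=y/x$ define a self-similar reduction of the Toda lattice to the system (\ref{P6}). The shift in $n$ acts as the B\"acklund transformation (\ref{BTq}), with $\tilde a=a+1$ and $\tilde\kappa_i=\kappa_i$. The system has the Lax representation $zL_z-\lambda B_\lambda=[B,L]$, where
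\begin{gather*}
 L=\diag(a,0)-B_1-B_2,\qquad B=B_1-\diag\Bigl(0,\frac{(u-z)(w_1+v)}{z-1}\Bigr),\\
 B_1=\frac1{z-\lambda}\begin{pmatrix}z\\ \lambda u\end{pmatrix}(w_1,\ v),\qquad
 B_2=\frac1{1-\lambda}\begin{pmatrix}1\\ \lambda\end{pmatrix}(w_2,\ \kappa-uv).
\end{gather*}
All matrix solutions of (\ref{P6}) are meromorphic on the universal cover of $\mathbb C\setminus\{0,1\}$.
\end{theorem}

\begin{proof}
Here $\gamma_{12}=\theta_1-v(u-1)$ and $\gamma_{21}=\theta_2+(\kappa-uv)(u-1)$. The system (\ref{G}) reads
\begin{align*}
 z(z-1)u'&=-(u-z)(\gamma_{21}+\gamma_{12}u)-(z-1)ua,\\
 z(z-1)v'&=\gamma_{21}v-\bigl(\theta_1-v(u-z)\bigr)(\kappa-uv)+v(u-z)\gamma_{12}+(z-1)av,
\end{align*}
and expanding it gives (\ref{P6}). The Lax pair is (\ref{Lax}) written for $\diag(1,q_2)^{-1}\Psi$, since $q_2^{-1}D_1q_2=Q_{12}$. The other assertions are Proposition \ref{pr:BT}, Theorem \ref{th:toda} with $s_1=0$, and Theorem \ref{th:mero}.
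\end{proof}

For ${\cal A}=\mathbb C$, the system (\ref{P6}) is Hamiltonian, with
\[
 z(z-1)H=u(u-1)(u-z)v^2-\bigl((u-z)(\kappa_1u-\kappa_2)+(z-1)au\bigr)v-\kappa_3u.
\]
This is Okamoto's Hamiltonian \cite{Okamoto}, so $u$ satisfies P$_6$ with the standard parameters
\[
 \alpha=\frac{\kappa_1^2+4\kappa_3}2,\quad \beta=-\frac{\kappa_2^2}2,\quad
 \gamma=\frac{(\kappa_1-\kappa_2-a)^2}2,\quad \delta=\frac{1-(a+1)^2}2.
\]
All four of them are arbitrary.

\begin{remark}
For scalar $a$, the right-hand sides of (\ref{P6}) differ by $(z-1)[u,uv]$ and $(z-1)[v,uv]$ from those of a known Hamiltonian system, namely the case $\beta=0$, $\gamma=-1$ of \cite[Appendix A.1]{BSH}. A solution-dependent conjugation removes these terms, but in general it makes a non-scalar $a$ depend on $z$.

A non-scalar matrix $a$ cannot itself be removed by conjugating $u,v$ with a function of $z$. Indeed, $\tr u'$ would then be invariant under simultaneous conjugation of $u$ and $v$, and the term $\tr(ua)$ is not.
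\end{remark}

\subsection{Degenerations}

In each of the substitutions below, $\nu$ is a scalar parameter and we pass to the limit $\nu\to0$ in the equations.

\begin{proposition}
The following systems are limits of (\ref{P6}), up to changes of variables, with their non-Abelian constants kept arbitrary: the P$_3^{(6)}$ system of \cite{AK}, the Hamiltonian P$_5$ system of \cite[Section 4]{BSH}, and the non-Hamiltonian system P$_4^1$ of \cite{BS4}.
\end{proposition}

\begin{proof}
1) Put $z=\nu^2Z$, $u=\nu U$, $v=V/\nu$, $\kappa_i=c_i/\nu$ and $a=h-c_2/\nu$, where $h\in{\cal A}$. The singular terms cancel, and the limit is
\begin{equation}\label{P3}
\begin{aligned}
 ZU_Z&=U(UV+VU)+c_1U^2-Uh+c_2Z,\\
 ZV_Z&=-(UV+VU)(V+c_1)+hV-c_3.
\end{aligned}
\end{equation}
Take $(c_1,c_2,c_3)=\frac12(\varepsilon,1,-\mu)$, $h=-b-\frac12$ and $Z=\tau^2$. Then (\ref{P3}) implies
\[
 \tau\bigl(U(2V+\varepsilon)\bigr)_\tau=(\varepsilon U^2+\tau^2)(2V+\varepsilon)+U\bigl(\varepsilon(2b+1)+2\mu\bigr).
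\]
Make the change of variables
\[
 p=-\tau^{1+b}V\tau^{-b},\qquad \tau f=-\tau^bU(2V+\varepsilon)\tau^{-b}-b,
\]
which is invertible wherever $2p-\varepsilon\tau$ is. The last identity and the equation for $V$ become
\begin{equation}\label{AKP3}
\begin{aligned}
 (\tau f)_\tau&=2p-\varepsilon\tau+(\tau f+b)(2p-\varepsilon\tau)^{-1}\bigl(\varepsilon(\tau f-b-1)-2\mu\bigr)+[b,f],\\
 p_\tau&=fp+pf-\mu.
\end{aligned}
\end{equation}
This is the P$_3^{(6)}$ system of \cite{AK}, where our $b$ is written as $2a-\kappa$.

2) Put $z=1+\nu Z$ and $a=-h/\nu$. The limit is
\begin{equation}\label{P5}
\begin{aligned}
 Zu_Z&=(u-1)\bigl((uv+vu)(u-1)-\kappa_1u+\kappa_2\bigr)+Zuh,\\
 Zv_Z&=-v(u-1)(uv+vu-v-\kappa_1)-\bigl(uv(u-1)-\kappa_1u+\kappa_2\bigr)v+\kappa_3-Zhv.
\end{aligned}
\end{equation}
For the variables $e^{Zh}ue^{-Zh}$ and $e^{Zh}ve^{-Zh}$, the last terms are replaced by $Zhu$ and $-Zvh$. This is the P$_5$ system of \cite[Section 4]{BSH} with $\beta=-1$, the value for which a Lax pair is given there.

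3) Put $z=\nu Z$, $u=\nu U$, $v=(V-1)/\nu$, $\kappa_1=1/\nu$ and $\kappa_3=-c/\nu$. The limit is
\begin{align*}
 ZU_Z&=(U-Z)(UV+VU-U-\kappa_2)-Ua,\\
 ZV_Z&=-UV(V-1)-(V-1)(U-Z)V+(a+\kappa_2)(V-1)+c.
\end{align*}
A second limit, with $Z=\nu^{-2}+t/\nu$, $U=q/\nu$, $V=\nu r$, $a=\nu^{-2}-h$ and $c=\nu^{-2}+\kappa_2$, gives
\[
 q_t=-q^2-qr-rq+tq+\kappa_2,\qquad r_t=r^2+2qr-tr+h.
\]
In terms of $w=q+r-t$ and $r$, this is
\[
 w_t=-w^2+2wr-tw+h+\kappa_2-1,\qquad r_t=-r^2+2wr+tr+h,
\]
which is P$_4^1$ up to a scaling.
\end{proof}

For $\varepsilon=0$, reversing the order of all products turns (\ref{AKP3}) into the P$_3^{(7)}$ system of \cite{AK}. The limits given in \cite[Appendix B]{BSH} lead from (\ref{P5}) to all the other Hamiltonian systems with a non-Abelian constant in that paper, of types P$_4$, P$_3$, P$_2$ and P$_1$. We have not obtained the system P$_4^2$ of \cite{BS4}, which contains two constants subject to a commutation relation.

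\end{document}
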